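\documentclass[oneside,english]{amsart}
\usepackage{amsthm,amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem*{defn*}{Definition}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Lv}{\mathcal{L}}
\newcommand{\D}{\mathcal{D}}

\begin{document}

\title[Second term of the hole probability]{The Second Term and the Optimal Error in the Hole Probability for Gaussian Entire Functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $f(z)=\sum\xi_ka_kz^k$ be a Gaussian entire function with $a_0=1$, and let $e^{-p_H(r)}$ be the probability that $f$ does not vanish in $\{|z|<r\}$. Nishry proved that $p_H=S+O(S^{1/2+\epsilon})$ outside a set of finite logarithmic measure, where $S(r)=2\sum\log^+(a_kr^k)$. For arbitrary coefficients we prove that, outside such a set,
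\[
p_H=S+W+O\big(S^{1/3}\log^6S\big),
\]
where $W$ depends only on the set $\{k: a_kr^k\ge1\}$. The inequality $p_H\ge S+W$ holds for every $r$. We also find the optimal error in Nishry's formula: for non-decreasing $\theta$, the error $O(\theta(S))$ is valid for all coefficient sequences if and only if $\int^\infty\theta(x)^{-2}dx<\infty$.
\end{abstract}

\maketitle

\section{Introduction}

Let $\xi_k$ be independent standard complex Gaussians and let
\[
f(z)=\sum_{k=0}^\infty\xi_ka_kz^k,\qquad a_k\ge0,\quad a_k^{1/k}\to0 .
\]
We assume that infinitely many $a_k$ are positive, and we normalize $a_0=1$. Put
\[
p_H(r)=-\log\Prob\big(f(z)\ne0\text{ for }|z|<r\big),\qquad S(r)=2\sum_{k\ge1}\log^+(a_kr^k).
\]
The second term in the asymptotics of $p_H(r)$ is governed by the finite set
\[
\Lambda(r)=\{k\ge1: a_kr^k\ge1\}.
\]
For a set $\Lambda$ of $n$ positive integers define
\[
\Omega_\Lambda=\Big\{c\in\C^\Lambda:\ 1+\sum_{k\in\Lambda}c_kz^k\ne0\text{ for }|z|\le1\Big\},\qquad
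W(\Lambda)=\log\frac{\pi^n}{n!\,|\Omega_\Lambda|},
\]
where $|\cdot|$ is Lebesgue measure, and let $W(\emptyset)=0$.

\begin{thm}\label{thm:main}
For every $r>0$ we have $p_H(r)\ge S(r)+W(\Lambda(r))$. There is a set $E\subset[1,\infty)$, determined by the $a_k$, with $\int_E\frac{dt}t<\infty$, such that
\[
p_H(r)=S(r)+W(\Lambda(r))+O\big(S(r)^{1/3}\log^6S(r)\big),\qquad r\to\infty,\ r\notin E .
\]
\end{thm}

\begin{thm}\label{thm:W}
If $\Lambda$ has $n\ge1$ elements and their sum is $m$, then
\[
-n\le W(\Lambda)\le n\log\frac{Cm}{n^2}
\]
with an absolute constant $C$. In particular, $p_H(r)\ge S(r)-\#\Lambda(r)$ for every $r>0$.
\end{thm}

\begin{thm}\label{thm:opt}
Let $\theta:[0,\infty)\to[1,\infty)$ be non-decreasing.
\begin{enumerate}
\item[(i)] If $\int_0^\infty\theta^{-2}<\infty$, then for every sequence $\{a_k\}$ we have $p_H(r)=S(r)+O(\theta(S(r)))$ as $r\to\infty$ outside a set of finite logarithmic measure.
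\item[(ii)] If $\int_0^\infty\theta^{-2}=\infty$, then there is a sequence $\{a_k\}$ for which
\[
\lim_{r\to\infty}\frac{p_H(r)-S(r)}{\theta(S(r))}=+\infty .
\]
\end{enumerate}
\end{thm}

For example, the error term $O(\sqrt{S\log S}\,\log\log S)$ is always valid, while $O(\sqrt{S\log S\log\log S})$ is not.

For $a_k=1/\sqrt{k!}$, the order of $p_H(r)$ was found by Sodin and Tsirelson \cite{ST} and the leading term by Nishry \cite{Ni1}, who then treated regular coefficients in \cite{Ni2}. The closest earlier result is his theorem \cite{Ni3} that $p_H=S+o(S)$ for arbitrary coefficients, outside a set of finite logarithmic measure. Its sharper form \cite[Theorem 4]{Ni4} has the error $O(S^{1/2+\epsilon})$. Theorem \ref{thm:opt} replaces this error by the optimal one, and Theorem \ref{thm:main} identifies the term responsible for it. If $a_k^{1/k}$ is non-increasing, then $\Lambda(r)$ is an initial interval and $W(\Lambda(r))=0$ (see Section \ref{sub:DH}), so the error in Nishry's formula drops to $O(S^{1/3}\log^6S)$.

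Kuryliak and Skaskiv \cite{KS} state an upper bound $n\exp((2+\epsilon)\sqrt{\log n})$ for $p_H-S$ outside an exceptional set, and a lower bound $n\log n-4n$, where $n=\#\{k:a_kr^k>1\}$. That lower bound is incompatible with Theorem \ref{thm:main}, already for $a_k=1/\sqrt{k!}$. Its proof applies at a fixed radius an almost sure inequality which holds only beyond a random radius. We use no result of \cite{KS}.

Two questions are not settled here. We do not know whether $W\ge0$ always, which is equivalent to the validity of $p_H(r)\ge S(r)$ for all $r$ and all coefficients. We also do not claim that the exponent $1/3$ in Theorem \ref{thm:main} is optimal.

\section{Preliminaries}

\subsection{Notation and assumptions}

Throughout, $C$ is a positive absolute constant whose value may vary. Integrals and norms $\|\cdot\|_p$ on the unit circle $\T$ refer to normalized arc length. We write psh for plurisubharmonic.

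Given a finite non-empty set $\Lambda$ of positive integers, we write
\[
\Omega=\Omega_\Lambda,\qquad n=\#\Lambda,\qquad m=\sum_{k\in\Lambda}k,\qquad d=\max\Lambda,
\]
so that $d\le m$ and $n\le\sqrt{2m}$. For $\Lambda=\Lambda(r)$ we also write $m(r)$; note that $m(r)\to\infty$. For $c\in\Omega$ let
\[
q_c(z)=1+\sum_{k\in\Lambda}c_kz^k=\prod_{j=1}^d(1-w_jz),\qquad g_c(z)=\log q_c(z)=\sum_{k\ge1}\hat g_c(k)z^k .
\]
We often omit the index $c$. Since $|w_j|<1$, the open set $\Omega$ is bounded, and
\begin{equation}\label{eq:apriori}
|\hat g(k)|\le\frac mk,\qquad |g(z)|\le m\log\frac1{1-|z|},\qquad\|g\|_4\le Cm .
\end{equation}
If $c\in\partial\Omega$, then $q_c$ has a zero on $\T$, by Hurwitz's theorem. By Fatou's lemma the psh function $\int_\T|q_c|^{-2}$ tends to infinity at $\partial\Omega$. Hence $\Omega$ is pseudoconvex.

For $\tau\in\C$ put $\tau\cdot c=(\tau^kc_k)_{k\in\Lambda}$. This map replaces $q_c(z)$ by $q_c(\tau z)$ and multiplies volumes by $|\tau|^{2m}$. We call a domain $U\subset\C^\Lambda$ \emph{quasi-balanced} if $\tau\cdot U\subset U$ for $|\tau|\le1$; $\Omega$ is such a domain. A function $\phi$ is \emph{invariant} if $\phi(\tau\cdot c)=\phi(c)$ for $|\tau|=1$. If $\phi$ is also psh, then $\tau\mapsto\phi(\tau\cdot c)$ is radial and subharmonic, hence non-decreasing in $|\tau|$.

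\subsection{An inequality of H\"ormander}

Let $\Lv_\phi(b)=\sum\phi_{j\bar k}b_j\bar b_k$ be the Levi form of $\phi$, and for strictly psh $\phi$ let
\[
|\partial G|^2_\phi=\sup_{b\ne0}\frac{|\sum b_j\partial_jG|^2}{\Lv_\phi(b)} .
\]
H\"ormander's estimate (\cite{Hor}; for this form see \cite[Ch.~VIII, \S6]{Dem}) says the following. Let $U$ be pseudoconvex and let $\phi$ be smooth and strictly psh on $U$. If $G$ is smooth, and $\bar G\in L^2(U,e^{-\phi})$ is orthogonal to all holomorphic functions in this space, then $\int_U|G|^2e^{-\phi}\le\int_U|\partial G|_\phi^2e^{-\phi}$.

Its combination with circular symmetry, as in the next lemma, is due to Berndtsson \cite{Ber} and Cordero-Erausquin \cite{CE}. We write $\Ex_\phi$ for the mean with respect to the probability measure on $U$ with density proportional to $e^{-\phi}$.

\begin{lem}\label{lem:Hor}
Let $U$ be a bounded quasi-balanced pseudoconvex domain, and let $\phi$ be smooth, strictly psh and invariant. Let $G\in L^2(U,e^{-\phi})$ be either holomorphic with $G(0)=0$, or smooth and invariant with $\Ex_\phi G=0$. Then $\Ex_\phi|G|^2\le\Ex_\phi|\partial G|^2_\phi$.
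\end{lem}

\begin{proof}
Let $h\in L^2(U,e^{-\phi})$ be holomorphic. Replace $c$ by $\tau\cdot c$ in $\Ex_\phi(hG)$ and average over $\tau\in\T$. By the mean value property we get $h(0)G(0)$ in the first case and $h(0)\Ex_\phi G$ in the second. Thus $\bar G$ is orthogonal to $h$.
\end{proof}

\subsection{The exceptional set}

Put $\sigma_k=a_kr^k$ and, when $m(r)\ge2$,
\[
L(r)=3m(r)^{1/6},\qquad Q(r)=\sum_{k\ge1,\ a_k>0}\exp\Big(-\frac{|\log\sigma_k|}{L(r)}\Big).
\]

\begin{defn*}
A radius $r$ is \emph{normal} if $m(r)\ge2$ and $Q(r)\le L(r)\log^4m(r)$.
\end{defn*}

\begin{lem}\label{lem:exc}
The following subsets of $[1,\infty)$ have finite logarithmic measure:
\begin{enumerate}
\item[(i)] the set where $m(r)>\theta(S(r))^2$, if $\int_0^\infty\theta^{-2}<\infty$;
\item[(ii)] the set of radii which are not normal.
\end{enumerate}
\end{lem}

\begin{proof}
Write $t=\log r$ and $t_k=-\frac1k\log a_k$. Then $\log\sigma_k=k(t-t_k)$, and $S$ is piecewise linear in $t$ with $dS/dt=2m$. So the measure of the set in (i) is at most $\int m\,\theta(S)^{-2}dt\le\frac12\int_0^\infty\theta^{-2}$.

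For (ii), consider the bounded interval $I_j=\{t:2^j\le m<2^{j+1}\}$. Suppose it is not empty and let $\tau_j=\sup I_j$. On $I_j$ we have $L\le L_j\le2L$, where $L_j=3\cdot2^{(j+1)/6}$. If $k\ge2^{j+1}$, then $t_k\ge\tau_j$. For $t\le\tau_j-j^{-2}$, these indices contribute to $Q$ at most $\sum_{k\ge1}\exp(-k/(j^2L_j))\le j^2L_j$. For the other indices,
\[
\int_{\mathbb R}\sum_{k<2^{j+1}}e^{-k|t-t_k|/L_j}\,dt\le\sum_{k<2^{j+1}}\frac{2L_j}k\le CjL_j ,
\]
so they contribute at most $j^3L_j$ outside a set of measure $Cj^{-2}$. For large $j$ we get $Q\le4j^3L\le L\log^4m$ on $I_j$, except on a set of measure $Cj^{-2}$. These measures are summable.
\end{proof}

\subsection{Gaussian distributions}

For a sequence $\sigma=(\sigma_k)_{k\ge1}$ with $\sigma_k\ge0$ and $\sigma_k^{1/k}\to0$, let $P(\sigma)$ be the probability that $\xi_0+\sum\sigma_k\xi_kz^k$ does not vanish for $|z|\le1$. Almost surely this function has no zeros on $\T$, since $\xi_0$ has a density and a smooth curve has zero area. Hence $p_H(r)=-\log P(\sigma)$ for $\sigma_k=a_kr^k$.

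Suppose $\sigma_k>0$ for $k\in\Lambda$. Given $|\xi_0|^2=y$, the vector $c=(\sigma_k\xi_k/\xi_0)_{k\in\Lambda}$ has the density
\begin{equation}\label{eq:density}
\prod_{k\in\Lambda}\frac{\lambda_k}\pi e^{-\lambda_k|c_k|^2},\qquad\lambda_k=\frac y{\sigma_k^2},
\end{equation}
and $y$ has the density $e^{-y}$.

\begin{lem}\label{lem:mono}
If $\sigma_k\le\tilde\sigma_k$ for all $k\ge1$, then $P(\sigma)\ge P(\tilde\sigma)$.
\end{lem}

\begin{proof}
Assume first that both sequences have the same finite support $\Lambda$. Let $I$ be the integral of \eqref{eq:density} over $\Omega$. Lemma \ref{lem:Hor} with $\phi=\sum\lambda_k|c_k|^2$ and $G=c_k$ gives
\[
\frac{\partial\log I}{\partial\lambda_k}=\frac1{\lambda_k}-\Ex_\phi|c_k|^2\ge0 ,
\]
and we integrate over $y$. In general, replace $\sigma_k$ by $(\sigma_k+2^{-k}/j)\mathbf 1_{k\le j}$, and do the same for $\tilde\sigma$. As $j\to\infty$, the random polynomials converge almost surely, uniformly for $|z|\le1$. The limits have no zeros on $\T$, so the probabilities converge by Rouch\'e's theorem.
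\end{proof}

\subsection{Strategy of the proof}

For large normal $r$ we prove
\[
p_H(r)\le S(r)+W(\Lambda(r))+Cm(r)^{1/3}\log^5m(r)
\]
(Proposition \ref{prp:upper}), and for all $r$ we prove
\[
p_H(r)\ge S(r)+W(\Lambda(r))
\]
(Proposition \ref{prp:lower}). By Lemma \ref{lem:exc}, outside a set of finite logarithmic measure $r$ is normal and $m\le S\log^3S$. This gives Theorem \ref{thm:main}. Theorem \ref{thm:W} follows from Lemmas \ref{lem:Wupper} and \ref{lem:Wlower}, and Theorem \ref{thm:opt} is proved in Section \ref{sec:opt}.

The main point is a lower bound for the Levi form of the logarithm of a Toeplitz minor, valid for every $\Lambda$ (Lemma \ref{lem:Levi}). It yields both an upper bound for $|\Omega|$ and the fact that $\log q_c$ is fairly small on a large part of $\Omega$.

\section{Upper Bound for $p_H(r)$}

\begin{prop}\label{prp:upper}
For all large normal $r$,
\[
p_H(r)\le S(r)+W(\Lambda(r))+Cm(r)^{1/3}\log^5m(r).
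\]
\end{prop}

We deduce this from the following statement, which is proved in Section \ref{sec:poly}.

\begin{prop}\label{prp:flat}
Let $\Omega^*=\{c\in\Omega:\ |g_c(z)|\le3m^{1/6}\text{ for }|z|\le1\}$. If $m$ exceeds an absolute constant, then
\[
|\Omega^*|\ge|\Omega|\exp\big(-Cm^{1/3}\log^5m\big).
\]
\end{prop}

\begin{proof}[Proof of Proposition \ref{prp:upper}]
Let $\Lambda=\Lambda(r)$ and $\sigma_k=a_kr^k$. Put $\tilde\sigma_k=\max(\sigma_k,e^{2L})$ for $k\in\Lambda$, and $\tilde\sigma_k=\sigma_k$ otherwise. Every modified term contributes at least $e^{-2}$ to $Q$ and grows by a factor of at most $e^{2L}$. Hence
\begin{equation}\label{eq:raise}
\prod_{k\in\Lambda}\tilde\sigma_k^{-2}\ge e^{-S-CLQ}.
\end{equation}
By Lemma \ref{lem:mono} it is enough to bound $P(\tilde\sigma)$ from below. Consider the independent events
\[
\begin{array}{ll}
\text{(i)}:&|\xi_0|\ge1\quad\text{and}\quad c=(\tilde\sigma_k\xi_k/\xi_0)_{k\in\Lambda}\in\Omega^*,\\[2pt]
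\text{(ii)}:&\sigma_k|\xi_k|\le e^{-2L}\sigma_k^{1/L}\quad\text{for all }k\ge1,\ k\notin\Lambda .
\end{array}
\]
If both occur, then for $|z|\le1$
\[
\Big|\xi_0+\sum_{k\ge1}\tilde\sigma_k\xi_kz^k\Big|\ge|\xi_0q_c(z)|-e^{-2L}Q\ge e^{-L}-e^{-2L}Q>0,
\]
because $Q\le L\log^4m<e^L$ for large $r$.

For $c\in\Omega^*$ we have $\sum|c_k|^2\le\|q_c\|_2^2\le e^{2L}$, and so $\sum|c_k|^2\tilde\sigma_k^{-2}\le e^{-2L}\le\frac1{n+1}$. Put $a=1+\frac1{n+1}$. Using \eqref{eq:density} and $\int_1^\infty y^ne^{-ay}dy\ge e^{-a}a^{-n-1}n!\ge e^{-3}n!$, we get
\[
\Prob(\text{i})\ge e^{-3}\,\frac{n!\,|\Omega^*|}{\pi^n}\prod_{k\in\Lambda}\tilde\sigma_k^{-2}\ge\exp\big(-S-W(\Lambda)-CLQ-Cm^{1/3}\log^5m\big),
\]
by \eqref{eq:raise} and Proposition \ref{prp:flat}.

Next, $\Prob(|\xi_k|^2\le1/x)=1-e^{-1/x}\ge(1+x)^{-1}$ and $\log(1+x)\le Lx^{1/L}$ for $x>0$. For $k\notin\Lambda$ we have $\sigma_k<1$, and so $\sigma_k^{2-2/L}\le\sigma_k$. Therefore
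\[
-\log\Prob(\text{ii})\le\sum_{k\notin\Lambda}\log\big(1+e^{4L}\sigma_k\big)\le e^4L\sum_{k\notin\Lambda}\sigma_k^{1/L}\le e^4LQ .
\]
Since $LQ\le9m^{1/3}\log^4m$, the proposition follows.
\end{proof}

\section{Bounds for Zero-Free Polynomials}\label{sec:poly}

Here $\Lambda$ is an arbitrary finite non-empty set of positive integers.

\subsection{A determinant and its Levi form}

For $c\in\Omega$ let
\[
\Phi(c)=\log\det\Big(\int_\T\frac{z^{j-k}}{|q_c|^2}\Big)_{j,k\in\Lambda}.
\]
This function is smooth and invariant, and $e^\Phi$ is the Gram determinant of the functions $z^k/q$, $k\in\Lambda$, in the Hardy space $H^2$. Looking at the $k$-th Taylor coefficient, we see that
\begin{equation}\label{eq:dist}
\operatorname{dist}\big(z^k/q,\ \operatorname{span}\{z^j/q:j>k\}\big)\ge1 .
\end{equation}
Orthogonalizing from the largest exponent downwards gives $\Phi\ge\log\int_\T|q|^{-2}\ge0$. In particular, $\Phi\to\infty$ at $\partial\Omega$.

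The derivative of $g_c$ in the direction $b\in\C^\Lambda$ is
\[
v_b=\frac1{q}\sum_{k\in\Lambda}b_kz^k .
\]
The Hermitian form $\|v_b\|_2^2$ has determinant $e^\Phi$.

\begin{lem}\label{lem:Levi}
At every point of $\Omega$:
\begin{enumerate}
\item[(a)] $\Lv_\Phi(b)\ge\|v_b\|_2^2$, so $\Phi$ is strictly psh;
\item[(b)] $\det(\Phi_{j\bar k})\ge n!\,e^\Phi$;
\item[(c)] the function $R(z)=\sup_{b\ne0}|v_b(z)|^2/\Lv_\Phi(b)$ satisfies $\|R\|_2\le C\log(2n)$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $F_0=\{v_b:b\in\C^\Lambda\}$, let $F=\C\oplus F_0$, and let $\Pi$ be the orthogonal projection of $L^2(\T)$ onto $F$. The constant $1$ is orthogonal to $F_0$, and $1-1/q\in F_0$. Hence the functions $z^k/q$, $k\in\Lambda\cup\{0\}$, form a basis of $F$, and their Gram determinant is also $e^\Phi$.

Fix $b$, write $v=v_b$, and let $(e_\alpha)$ be an orthonormal basis of $F$. Since $q_{c+\zeta b}=q_c(1+\zeta v)$,
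\[
\Phi(c+\zeta b)-\Phi(c)=\log\det\Big(\int_\T\frac{e_\alpha\bar e_{\alpha'}}{|1+\zeta v|^2}\Big)_{\alpha,\alpha'} .
\]
We use $\log\det(I+X)=\operatorname{tr}X-\frac12\operatorname{tr}X^2+\dots$ and take the coefficient of $\zeta\bar\zeta$:
\begin{equation}\label{eq:Hankel}
\Lv_\Phi(b)=\sum_\alpha\big(\|\bar ve_\alpha\|_2^2-\|\Pi(\bar ve_\alpha)\|_2^2\big)\ge\sum_\alpha\|\Pi_-(\bar ve_\alpha)\|_2^2 .
\end{equation}
Here $\Pi_-$ is the projection onto the negative frequencies, and we used $F\subset H^2$.

Let $\nu_1\le\dots\le\nu_n$ be the eigenvalues of $\Lv_\Phi(b)$ relative to $\|v_b\|_2^2$, and let $e_1,\dots,e_n\in F_0$ be corresponding orthonormal eigenfunctions. Put $e_0=1$ and $\kappa_i=\sum_{j=1}^i|e_j|^2$. Summing the identity
\[
\|h\|_2^2=\|\Pi_-h\|_2^2+\|\Pi_-\bar h\|_2^2+\Big|\int_\T h\Big|^2
\]
over $h=\bar e_je_k$, $1\le j,k\le i$, we find
\[
\|\kappa_i\|_2^2=2\sum_{j,k=1}^i\|\Pi_-(\bar e_je_k)\|_2^2+i .
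\]
Also $\|\Pi_-(\bar e_je_0)\|_2=1$ for $j\ge1$, and $\|\kappa_i\|_2\ge\|\kappa_i\|_1=i$. So \eqref{eq:Hankel} gives
\begin{equation}\label{eq:major}
\nu_1+\dots+\nu_i\ge\frac{i+\|\kappa_i\|_2^2}2\ge1+2+\dots+i,\qquad1\le i\le n .
\end{equation}

The case $i=1$ is (a). Since $1/\nu_i$ is positive and non-increasing, summation by parts and \eqref{eq:major} give
\[
\sum_i\log\frac i{\nu_i}\le\sum_i\frac{i-\nu_i}{\nu_i}\le0 ,
\]
which is (b).

For (c), note that $R=\sum_{j\ge1}|e_j|^2/\nu_j$. By \eqref{eq:major} we have $\|\kappa_i\|_2^2\le2i\nu_i$, and therefore also $\|\kappa_i\|_2\le2\nu_i$. For an integer $s\ge0$, the terms with $2^s\le\nu_j<2^{s+1}$ add up to at most $2^{-s}\kappa_i$, where $i$ is the last such index. The $L^2$ norm of this sum is at most $\min(4,2\sqrt{n2^{-s}})$. Summing over $s$ gives (c).
\end{proof}

\subsection{An exact integral}\label{sub:DH}

Let
\[
\D(c)=\sum_{k\ge1}k|\hat g_c(k)|^2=-\sum_{i,j=1}^d\log(1-w_i\bar w_j),
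\]
and let $T_j$ be the Gram determinant of $1/q,\dots,z^{j-1}/q$, with $T_0=1$. We need Szeg\H o's identity
\begin{equation}\label{eq:Szego}
T_d=e^{\D}.
\end{equation}
To check it, we may assume by continuity that the $w_j$ are distinct. Let $V$ be their Vandermonde determinant. The functions $(1-w_jz)^{-1}$ are obtained from $1/q,\dots,z^{d-1}/q$ by a matrix of determinant $\pm V$, and their Gram determinant is $|V|^2e^{\D}$ by Cauchy's formula.

By \eqref{eq:dist} and \eqref{eq:Szego}, $\D\ge\log T_1$. Thus $\D\to\infty$ at $\partial\Omega$. The next lemma is an instance of the Duistermaat--Heckman formula \cite{DH}; we give a direct proof.

\begin{lem}\label{lem:DH}
For every $\gamma>0$,
\[
\int_\Omega e^{\Phi-\gamma\D}=\prod_{k\in\Lambda}\frac\pi{\gamma k}.
\]
\end{lem}

\begin{proof}
Let $\psi(c)=\|g_c\|_2^2$. Then $\Lv_\psi(b)=\|v_b\|_2^2$, so $\det(\psi_{j\bar k})=e^\Phi$. Differentiating $\psi(\tau\cdot c)=\sum|\tau|^{2k}|\hat g_c(k)|^2$ in $\bar\tau$ gives $\D=\sum_kk\bar c_k\psi_{\bar k}$.

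Let $A_{jk}$ be the cofactor of $\psi_{j\bar k}$, and put $X_j=\sum_kA_{jk}\psi_{\bar k}$. As for any Jacobian matrix, $\sum_j\partial_jA_{jk}=0$. Hence
\[
\sum_j\partial_jX_j=ne^\Phi,\qquad\sum_jX_j\partial_j\D=\sum_{j,k}k\bar c_kX_j\psi_{j\bar k}=\D e^\Phi .
\]
For $\chi\in C_c^\infty(0,\infty)$, the field $\chi(\D)X$ has compact support in $\Omega$. Integrating its divergence, we get
\[
\int_\Omega\big(n\chi(\D)+\D\chi'(\D)\big)e^\Phi=0 .
\]
It follows that the image of the measure $e^\Phi dc$ under $\D$ is a constant multiple of $t^{n-1}dt$ on $(0,\infty)$.

The function $\D$ vanishes only at $0$. As $c\to0$, we have $\D\sim\sum k|c_k|^2$ and $\Phi\to0$. This determines the constant: $\int_{\{\D<t\}}e^\Phi=\frac{t^n}{n!}\prod_{k\in\Lambda}\frac\pi k$. The lemma follows.
\end{proof}

For $\Lambda=\{1,\dots,n\}$ we have $\Phi=\D$. Taking $\gamma=1$, we recover the known volume $\pi^n/n!$ of the complex Schur--Cohn region. That is, $W(\{1,\dots,n\})=0$.

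\subsection{Lower bounds for volumes}

The next estimate is of the kind known from Kashin's work on volumes of sets of trigonometric polynomials. We use Vaaler's theorem \cite{Vaa}: the section of the cube $[-1,1]^N$ by a $k$-dimensional linear subspace has volume at least $2^k$.

\begin{lem}\label{lem:Wupper}
We have $W(\Lambda)\le n\log(Cm/n^2)$. In particular, $W(\Lambda)\le C\sqrt m$.
\end{lem}

\begin{proof}
Let $\Gamma\subset[1,x]$ be a set of integers, $h_b=\sum_{k\in\Gamma}b_kz^k$, and $M=\lceil7x\rceil$. By Bernstein's inequality, $\|h_b\|_\infty$ is at most twice the maximum of $|h_b|$ over the $M$-th roots of unity. The map from $b$ to the values of $h_b$ at these points is $\sqrt M$ times an isometry into $\mathbb R^{2M}$. Vaaler's theorem shows that $\|h_b\|_\infty\le2\sqrt2$ on a set of volume at least $(4/M)^{\#\Gamma}$. Hence
\[
\big|\{b:\|h_b\|_\infty\le\epsilon\}\big|\ge\Big(\frac{\epsilon^2}{16x}\Big)^{\#\Gamma}.
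\]
Let $x_j=2^jm/n$. Split $\Lambda$ into $\Gamma_0=\Lambda\cap[1,x_0]$ and $\Gamma_j=\Lambda\cap(x_{j-1},x_j]$, $j\ge1$. Then $\#\Gamma_j\le2^{1-j}n$. If the part of $q_c-1$ with exponents in $\Gamma_j$ is bounded by $2^{-j-2}$ for every $j$, then $c\in\Omega$. Therefore
\[
|\Omega|\ge\prod_{j\ge0}\Big(\frac n{256\cdot8^jm}\Big)^{\#\Gamma_j}\ge\Big(\frac n{Cm}\Big)^n .
\]
Now use $n!\ge(n/e)^n$, and for the second assertion $\log y\le2\sqrt y$.
\end{proof}

\begin{lem}\label{lem:cost}
For $m\ge2$ and $\beta>0$ we have $\int_\Omega e^{-\beta\Phi}\ge|\Omega|\exp(-2-C\beta n\log m)$.
\end{lem}

\begin{proof}
The set $\Omega'=e^{-1/m}\cdot\Omega$ has volume $e^{-2}|\Omega|$. By \eqref{eq:apriori}, on this set $\D\le m^2\sum_{k\ge1}e^{-2k/m}\le m^3$. Lemma \ref{lem:DH} with $\gamma=m^{-3}$ gives
\[
\int_{\Omega'}e^\Phi\le e\,m^{3n}\frac{\pi^n}{n!}=e^{3+W(\Lambda)}m^{3n}|\Omega'| .
\]
By Jensen's inequality and Lemma \ref{lem:Wupper}, the mean of $\Phi$ over $\Omega'$ is at most $Cn\log m$. Applying Jensen's inequality to $e^{-\beta\Phi}$ on $\Omega'$ finishes the proof.
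\end{proof}

\subsection{Bounds for the logarithm}

We now assume that $m$ is large, and set
\[
\ell=\log m,\qquad p=\lceil\ell\rceil,\qquad\beta=m^{-1/6},\qquad K=m^{2/3},\qquad\rho=1-1/K .
\]
For $x\ge1$ define
\[
\Psi_x(c)=\int_\T\Big|\frac{g_c(\rho z)}x\Big|^{2p},\qquad\phi_x=\beta\Phi+\Psi_x .
\]
The weight $\phi_x$ is non-negative, smooth, invariant and strictly psh on $\Omega$. We write $\Ex_x$ for $\Ex_{\phi_x}$. By \eqref{eq:apriori},
\begin{equation}\label{eq:m2}
|g(w)|\le m^2\quad\text{for }|w|\le\rho .
\end{equation}

\begin{lem}\label{lem:L4}
For $x\ge1$ we have $\Ex_x\|g\|_4^4\le C\ell^2\beta^{-2}$.
\end{lem}

\begin{proof}
Fix $z\in\T$ and let $G(c)=g_c(z)^2$. By invariance, $\Ex_x|G|^2=\Ex_x\|g\|_4^4$, which is finite by \eqref{eq:apriori}. Since $\Lv_{\phi_x}\ge\beta\Lv_\Phi$, Lemma \ref{lem:Hor} gives
\[
\Ex_x|g(z)|^4\le\frac4\beta\,\Ex_x\big(|g(z)|^2R(z)\big).
\]
We integrate over $z$, and use the Cauchy--Schwarz inequality and Lemma \ref{lem:Levi}(c). The result is $\Ex_x\|g\|_4^4\le C\ell\beta^{-1}(\Ex_x\|g\|_4^4)^{1/2}$.
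\end{proof}

\begin{lem}\label{lem:Psi}
For $x\ge1$ we have $\Ex_x\Psi_x\le1+C\ell^4mx^{-4}$.
\end{lem}

\begin{proof}
Let $G_z(c)=(g_c(\rho z)/x)^p$, so that $\Psi_x=\int_\T|G_z|^2$ and
\begin{equation}\label{eq:LPsi}
\Lv_{\Psi_x}(b)=\int_\T\Big|\sum_jb_j\partial_jG_z\Big|^2=\frac{p^2}{x^2}\int_\T\Big|\frac{g(\rho z)}x\Big|^{2p-2}|v_b(\rho z)|^2 .
\end{equation}
Applying Lemma \ref{lem:Hor} to $G_z$ and integrating over $z$, we get $\Ex_x\Psi_x\le\Ex_x\Sigma$. Here $\Sigma(c)$ is the sum of the eigenvalues of $\Lv_{\Psi_x}$ relative to $\Lv_{\phi_x}$. These eigenvalues lie in $[0,1]$. We fix $c$ and bound the number of those which exceed $1/n$.

Take $\lceil8\pi K\rceil$ equally spaced points $y_j$ on $\rho\T$. Let $\Delta_j$ and $\Delta_j'$ be the closed disks with center $y_j$ and radii $1/(8K)$ and $1/(2K)$. The $\Delta_j$ cover $\rho\T$. The $\Delta_j'$ have bounded overlap and lie in $\{1-2/K<|w|\le1-1/(2K)\}$. By subharmonicity,
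\[
\sum_j\max_{\Delta_j}|g|^4\le CK^2\iint_{1-2/K<|w|<1}|g|^4\le CK\|g\|_4^4 .
\]
Call $j$ \emph{bad} if $\max_{\Delta_j}|g|>x/2$. There are at most $CKx^{-4}\|g\|_4^4$ bad indices.

Let $J=2p^2$, and let $B$ be the space of those $b$ for which $v_b$ vanishes to order at least $J$ at every bad $y_j$. The codimension of $B$ is at most $CJKx^{-4}\|g\|_4^4$. On each $\Delta_j'$ we have
\[
|v_b(w)|^2\le\frac{\|v_b\|_2^2}{1-|w|^2}\le2K\|v_b\|_2^2 .
\]
If $b\in B$ and $j$ is bad, the Schwarz lemma then gives $|v_b|^2\le2K\,16^{-J}\|v_b\|_2^2$ on $\Delta_j$. In \eqref{eq:LPsi} we use this bound and \eqref{eq:m2} on the bad disks, and $|g|\le x/2$ on the others. For $b\in B$ and large $m$ we obtain
\[
\Lv_{\Psi_x}(b)\le p^2\big(4^{1-p}+2Km^{4p}16^{-J}\big)\|v_b\|_2^2\le\frac{\|v_b\|_2^2}m\le\frac\beta n\|v_b\|_2^2\le\frac{\Lv_{\phi_x}(b)}n .
\]
The last step is Lemma \ref{lem:Levi}(a). By the min-max principle, $\Sigma\le1+\operatorname{codim}B$. Now apply Lemma \ref{lem:L4}, noting that $K\beta^{-2}=m$.
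\end{proof}

\begin{proof}[Proof of Proposition \ref{prp:flat}]
Let $Z(x)=\int_\Omega e^{-\phi_x}$ and $x_0=m^{1/6}$. By \eqref{eq:m2} we have $\Psi_{m^2}\le1$. Since $\beta n\le\sqrt2\,m^{1/3}$, Lemma \ref{lem:cost} gives
\[
Z(m^2)\ge|\Omega|\exp(-Cm^{1/3}\ell).
\]
By Lemma \ref{lem:Psi},
\[
\log\frac{Z(m^2)}{Z(x_0)}=\int_{x_0}^{m^2}2p\,\Ex_x\Psi_x\,\frac{dx}x\le C\ell^2+C\ell^5mx_0^{-4}\le Cm^{1/3}\ell^5 .
\]
The same lemma gives $\Ex_{x_0}\Psi_{x_0}\le m/2$. Let $A=\{c\in\Omega:\Psi_{x_0}(c)\le m\}$. By Markov's inequality,
\[
|A|\ge\int_Ae^{-\phi_{x_0}}\ge\tfrac12Z(x_0)\ge|\Omega|\exp(-Cm^{1/3}\ell^5).
\]
If $c\in A$ and $|w|\le\rho^2$, then subharmonicity and the bound for the Poisson kernel give
\[
\Big|\frac{g_c(w)}{x_0}\Big|^{2p}\le\frac{1+\rho}{1-\rho}\,\Psi_{x_0}(c)\le2Km\le m^2\le e^{2p}.
\]
Hence $\rho^2\cdot A\subset\Omega^*$, and $|\Omega^*|\ge\rho^{4m}|A|\ge\exp(-8m^{1/3})|A|$.
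\end{proof}

\section{Lower Bound for $p_H(r)$}

\begin{prop}\label{prp:lower}
For every $r>0$,
\[
p_H(r)\ge S(r)+W(\Lambda(r))\ge S(r)-\#\Lambda(r).
\]
\end{prop}

\subsection{Reduction to a volume}

We may assume that $\Lambda=\Lambda(r)$ is not empty. By Lemma \ref{lem:mono}, removing the terms with $k\ge1$, $k\notin\Lambda$, does not decrease the hole probability. So \eqref{eq:density} gives
\[
e^{-p_H(r)}\le\frac{|\Omega|}{\pi^n}\prod_{k\in\Lambda}\sigma_k^{-2}\int_0^\infty y^ne^{-y}\,dy=e^{-S(r)-W(\Lambda)} .
\]
This is the first inequality of the proposition. The second one is Lemma \ref{lem:Wlower} below.

\subsection{Estimate for the volume}

We use the theorem of Cheng and Yau \cite{CY}. On a bounded strictly pseudoconvex domain $U$ with smooth boundary, there is exactly one smooth strictly psh function $u$ such that
\[
\det(u_{j\bar k})=e^u
\]
and the metric $\Lv_u$ is complete. This function tends to infinity at $\partial U$. K\"ahler--Einstein potentials with a circle symmetry were used for volume bounds, in the Fano setting, by Berman and Berndtsson \cite{BB}.

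\begin{lem}\label{lem:KE}
If such a domain $U\subset\C^\Lambda$ is quasi-balanced, then $|U|\le(e\pi)^ne^{-u(0)}$.
\end{lem}

\begin{proof}
By uniqueness, $u$ is invariant. Hence $u(c)=u(0)+\sum u_{j\bar k}(0)c_j\bar c_k+O(|c|^3)$. Since $u(\tau\cdot c)$ is non-decreasing in $|\tau|$, the origin is the only minimum point of $u$. Put $Y(s)=\int_Ue^{-s(u-u(0))}$ for $s>0$. Laplace's method gives
\begin{equation}\label{eq:Laplace}
Y(s)\sim\frac{(\pi/s)^n}{\det(u_{j\bar k}(0))}=\Big(\frac\pi s\Big)^ne^{-u(0)},\qquad s\to\infty .
\end{equation}

Let $A_{jk}$ be the cofactor of $u_{j\bar k}$, and let $\chi(u)=(e^{-(s+1)u}-\epsilon)^+$. The field $\chi(u)\sum_kA_{jk}u_{\bar k}$ is Lipschitz and has compact support in $U$. Integrating its divergence, as in Lemma \ref{lem:DH}, we get
\[
\int_U\big(n\chi(u)+\chi'(u)|\partial u|_u^2\big)e^u=0 .
\]
Letting $\epsilon\downarrow0$ gives $\Ex_{su}|\partial u|_u^2=n/(s+1)$, by monotone convergence. By Lemma \ref{lem:Hor},
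\[
(\log Y)''(s)=\Ex_{su}(u-\Ex_{su}u)^2\le\frac1s\,\Ex_{su}|\partial u|_u^2=\frac n{s(s+1)} .
\]
Therefore the function
\[
\log Y(s)+n\big((s+1)\log(s+1)-s\log s\big)
\]
is concave on $(0,\infty)$. By \eqref{eq:Laplace} it has the finite limit $n\log(e\pi)-u(0)$ at infinity, so it is non-decreasing. Its limit at $0$ is $\log|U|$.
\end{proof}

\begin{lem}\label{lem:Wlower}
We have $W(\Lambda)\ge-n$.
\end{lem}

\begin{proof}
Let $t>0$ be a regular value of $\Phi$. The domain $U=\{\Phi<t\}$ is relatively compact in $\Omega$, quasi-balanced, and strictly pseudoconvex with smooth boundary. Let $u$ be its Cheng--Yau function. Then $u-\Phi$ attains its minimum inside $U$. At a minimum point $\Lv_u\ge\Lv_\Phi$, so Lemma \ref{lem:Levi}(b) gives there
\[
e^u=\det(u_{j\bar k})\ge\det(\Phi_{j\bar k})\ge n!\,e^\Phi .
\]
Hence $u-\Phi\ge\log n!$ on all of $U$, and in particular $e^{u(0)}\ge n!$. By Lemma \ref{lem:KE}, $|U|\le(e\pi)^n/n!$. By Sard's theorem we may let $t\to\infty$ through regular values, which gives the same bound for $|\Omega|$.
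\end{proof}

This proves Proposition \ref{prp:lower}, and with it Theorems \ref{thm:main} and \ref{thm:W}.

\section{The Optimal Error Term}\label{sec:opt}

We first construct an increasing family of sets for which $W$ has the order $\sqrt m$. For $j\ge1$ let
\[
M_j=101^j,\qquad B_j=\{M_j+1,\dots,2M_j\},\qquad\Lambda_j=B_1\cup\dots\cup B_j .
\]
The sum $m_j$ of the elements of $\Lambda_j$ is at most $3M_j^2$.

\begin{lem}\label{lem:blocks}
For $j\ge1$ we have $W(\Lambda_j)\ge M_j/2$.
\end{lem}

\begin{proof}
Let $\Lambda=\Lambda_j$ and $M=M_j$. Then $d=2M$ and $n=M+n'$, where $n'\le M/100$.

The ratio $T_{i+1}/T_i$ is the squared distance from $1/q$ to the span of $z/q,\dots,z^i/q$, so it is non-increasing in $i$. Hence $\log T_M\ge\frac12\log T_{2M}=\frac12\D$, by \eqref{eq:Szego}. The $M$ largest elements of $\Lambda$ are consecutive, so \eqref{eq:dist} gives $\Phi\ge\log T_M\ge\frac12\D$. By Lemma \ref{lem:DH},
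\[
|\Omega|\le\int_\Omega e^{\Phi-\D/2}=\prod_{k\in\Lambda}\frac{2\pi}k\le\frac{(2\pi)^nM!}{(2M)!\,n'!}.
\]
In other words,
\[
e^{W(\Lambda)}\ge2^{-n}\binom{2M}M\Big/\binom{M+n'}{n'} .
\]
We have $\binom{2M}M\ge4^M/(2M+1)$, and $\binom{M+n'}{n'}\le1.01^M101^{n'}\le e^{0.06M}$ by the binomial theorem. Since $M\ge101$,
\[
W(\Lambda)\ge(0.99\log2-0.06)M-\log(2M+1)\ge M/2 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:opt}]
(i) By Propositions \ref{prp:upper} and \ref{prp:lower} and Lemma \ref{lem:Wupper},
\[
|p_H(r)-S(r)|\le C\sqrt{m(r)}
\]
for large normal $r$. By Lemma \ref{lem:exc}, outside a set of finite logarithmic measure $r$ is normal and $\sqrt{m(r)}\le\theta(S(r))$.

(ii) Let $\Theta(x)=\theta(x)\big(1+\int_0^x\theta^{-2}\big)^{1/2}$. This function is non-decreasing, $\Theta/\theta\to\infty$, and $\int_0^\infty\Theta^{-2}=\infty$. Put $x_1=s_1=0$, and for $j\ge1$
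\[
x_{j+1}=\inf\{x\ge0:\Theta(x)>M_j\},\qquad s_{j+1}=s_j+\frac{x_{j+1}-x_j}{2m_j}.
\]
The $x_j$ are finite, non-decreasing, and tend to infinity. For $j\ge2$ we have $\Theta>M_j/101$ on $(x_j,x_{j+1})$, and so
\[
\int_{x_j}^{x_{j+1}}\Theta^{-2}\le C(s_{j+1}-s_j).
\]
It follows that $s_j\to\infty$.

Define $a_0=1$, $a_k=e^{-ks_j}$ for $k\in B_j$, and $a_k=0$ for all other $k$. Then $a_k^{1/k}\to0$. If $s_j\le\log r<s_{j+1}$, then $\Lambda(r)=\Lambda_j$, and $S$ is linear in $\log r$ with slope $2m_j$. By induction, $S(e^{s_j})=x_j$ for all $j$. For such $r$ we therefore have $S(r)<x_{j+1}$, and so $\Theta(S(r))\le M_j$. Proposition \ref{prp:lower} and Lemma \ref{lem:blocks} now give
\[
p_H(r)-S(r)\ge W(\Lambda_j)\ge\tfrac12\Theta(S(r))
\]
for every $r\ge1$. Since $\Theta/\theta\to\infty$, the theorem is proved.
\end{proof}

\end{document}
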